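\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Level structures and Poincar\'e series]{Level structures on abelian varieties,\\ Poincar\'e series, and Lang's conjecture}
\author{Claude}
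\date{Autonomous unpublished manuscript}

\begin{abstract}
Abramovich and V\'arilly-Alvarado showed that Lang's conjecture bounds the exponent of a full level-$p^r$ structure on principally polarized abelian varieties of given dimension over a given number field. We give a short proof of this theorem and of the geometric statement behind it: the components of the preimage in $\cA_g^{[m]}$ of a subvariety of $\cA_g$ are of general type for all large $m$. The pluricanonical forms are written down as Poincar\'e series, and their regularity at infinity is read off from finitely many local monodromies. No Hodge theory, toroidal compactification, or curvature computation is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result: arithmetic}

By a theorem of {\sc Manin} \cite{Manin}, the elliptic curves over a fixed number field have uniformly bounded rational $p$-primary torsion. {\sc Abramovich} and {\sc V\'arilly-Alvarado} found a conditional counterpart in every dimension $g$. It concerns \emph{full level-$m$ structures}, that is, isomorphisms of group schemes
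\[
A[m]\ \simeq\ (\ZZ/m\ZZ)^g\times\mu_m^g,
\]
with no condition on the Weil pairing.

\begin{theorem}[Uniform power bound, {\cite[Theorem 1.1]{AV}}]\label{Th:main}
Let $K$ be a number field, $p$ a prime, and $g\geq 1$. If {\sc Lang}'s conjecture~\ref{Conj:Lang} is true, then for some $r$ there is no $g$-dimensional principally polarized abelian variety over $K$ with a full level-$p^r$ structure.
\end{theorem}

The purpose of this note is to give a simpler proof.

\subsection{Main results: geometry}\label{Sec:geometry}

Let $\cA_g$ be the coarse moduli space over $\QQ$ of principally polarized abelian varieties of dimension $g$. For $m\geq3$, those equipped with a full level-$m$ structure have a fine moduli scheme $\cA_g^{[m]}$, and the forgetful map $\pi_m\colon\cA_g^{[m]}\to\cA_g$ is finite; see \cite{FC}. Write $\fH_g$ for the {\sc Siegel} upper half space, $\Gamma=Sp_{2g}(\ZZ)$, and $\Gamma(m)$ for the kernel of reduction modulo $m$. The group $\Gamma$ acts on $\fH_g$ properly discontinuously, and $\Gamma(m)$ acts freely when $m\geq 3$. Over $\CC$ we have $\cA_g=\Gamma\backslash\fH_g$, while $\cA_g^{[m]}$ is a disjoint union of copies of $\Gamma(m)\backslash\fH_g$, on each of which $\pi_m$ is the natural projection.

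The substance of Theorem~\ref{Th:main} lies in the following unconditional statement.

\begin{theorem}[Eventual hyperbolicity, {\cite[Theorem 1.4]{AV}}]\label{Th:eventual}
To each locally closed subvariety $X$ of $\cA_g$ one can attach an integer $m_X$ such that all irreducible components of $\pi_m^{-1}X$ are of general type as soon as $m>m_X$.
\end{theorem}

Two facts suffice to explain it: $\fH_g$ is isomorphic to a bounded domain, and a matrix other than the identity lies in only finitely many of the groups $\Gamma(m)$. Indeed, we deduce Theorem~\ref{Th:eventual} from a criterion in which abelian varieties play no role.

\begin{theorem}[Bounded coverings]\label{Th:covering}
Let $X$ be a smooth complex affine variety of dimension $n\geq1$, and let $M\to X$ be a connected unramified Galois covering with group $G$. Suppose that $M$ is a bounded, locally closed complex submanifold of some $\CC^N$. Then there is a finite set $\Sigma\subset G\smallsetminus\{1\}$ such that $H\backslash M$ is of general type for every normal subgroup $H\subset G$ of finite index disjoint from $\Sigma$.
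\end{theorem}

Here $H\backslash M$ carries its unique algebraic structure as a finite \'etale cover of $X$.

\subsection{Discussion: geometry}

\subsubsection*{Earlier proofs}

The proof of Theorem~\ref{Th:eventual} in \cite{AV} obtains logarithmic general type from a Hodge-theoretic theorem of {\sc Zuo} \cite{Zuo}, descends this to the moduli stack, and then estimates ramification along the boundary of a toroidal compactification. {\sc Brunebarbe} \cite{Bru} showed that \emph{every} subvariety of $\cA_g^{[m]}$ is of general type for $m>12g$, using systems of Hodge bundles and a theorem of {\sc Campana} and {\sc P\u{a}un}; he treats general variations of Hodge structure in \cite{Bru2}. The simplest earlier proof we know is that of {\sc Cadorel} \cite{Cad}, which reaches $m>6g$ without Hodge theory. It uses the curvature of the {\sc Bergman} metric, the {\sc Ahlfors--Schwarz} lemma, toroidal compactifications, modular forms vanishing on the boundary, the growth estimates of {\sc Mumford} \cite{Mum}, and the bigness criterion of {\sc Boucksom} \cite{Bou}.

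None of these tools is used below. Beyond basic complex analysis and algebraic geometry, we need resolution of singularities and a single application of {\sc H\"ormander}'s existence theorem for $\dbar$. We obtain Theorems~\ref{Th:main} and~\ref{Th:eventual} in full, but not the explicit bounds of \cite{Bru,Cad}.

\subsubsection*{Poincar\'e series}

In \S\ref{Sec:series} we take one square-integrable holomorphic $n$-form $\eta$ on $M$ and sum the translates of $f\eta^k$, for polynomials $f$. This gives enough $k$-canonical forms on $X$. The construction is known. The use of such series on infinite coverings is due to {\sc Gromov} \cite[3.2]{Gro}, see also {\sc Koll\'ar} \cite[Chapter 13]{Kol}, and the method of letting $k$ grow to make their ratios independent is classical \cite{Sie}. For compact quotients, {\sc Boucksom} and {\sc Diverio} \cite[\S2]{BD} produce $\eta$ as we do, and point out that Poincar\'e series then prove general type.

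The closest work in the open case is that of {\sc Cadorel}, {\sc Diverio} and {\sc Guenancia} \cite[Theorem A]{CDG}. Using {\sc Bergman} kernels and \cite{Bou}, they show that $K_{\oX}+\sum(1-1/e_i)D_i$ is big, where $e_i$ is the order of the monodromy around the boundary component $D_i$ of a compactification $\oX$. See also {\sc Wong--Yeung} \cite{WY} for logarithmic general type, and {\sc Yeung} \cite{Yeu} for square-integrable forms in towers.

\subsubsection*{Monodromy}

The idea of removing poles by ramification goes back to {\sc Mumford} \cite{Mum} and is also the basis of \cite{AV}. Our contribution is a direct way of carrying it out, Proposition~\ref{Prop:extension}. The series have poles of order less than $k$ at infinity. Consider a boundary divisor of $H\backslash M$. If the boundary of $X$ pulls back with multiplicity at least $k$ along it, the pole disappears. Otherwise its monodromy comes from a finite list that does not depend on $H$. When $H$ avoids the nontrivial members of this list, the monodromy is trivial, and the series extends term by term. So we never have to determine the monodromy or the ramification, and any normal crossings compactification of $X$ will do.

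\subsection{Discussion: arithmetic}

\subsubsection*{{\sc Lang}'s conjecture}

The hypothesis of Theorem~\ref{Th:main} is the following.

\begin{conjecture}[{\cite[Conjecture 5.7]{Lang}}]\label{Conj:Lang}
The rational points of a variety of general type and positive dimension over a number field are never Zariski dense.
\end{conjecture}

\subsubsection*{Variants}

The two variants of Theorem~\ref{Th:main} given in \cite[\S1.4]{AV} follow as well.

\begin{theorem}[Towers and twists]\label{Th:variants}
Assume Conjecture~\ref{Conj:Lang}, and consider principally polarized abelian varieties $A$ of dimension $g\geq 1$ over a number field $K$.
\begin{enumerate}
\item If $m_1<m_2<\cdots$ are positive integers with $m_r\mid m_{r+1}$, then for some $r$ no such $A$ has a full level-$m_r$ structure.
\item If $T$ is a continuous representation of $\Gal(\overline K/K)$ on $\ZZ_p^{2g}$, then for some $r$ only finitely many such $A$ satisfy $A[p^r]\simeq T/p^rT$.
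\end{enumerate}
\end{theorem}

\section{Proof of the uniform power bound and its variants}

In this section we grant Theorem~\ref{Th:eventual} and follow the noetherian argument of \cite[\S2]{AV}. We fix an embedding $K\subset\CC$ and take Zariski closures over $\CC$.

\subsection{Proof of Theorem~\ref{Th:main}}

For $r\geq2$, let $Z_r$ be the closure of $\cA_g^{[p^r]}(K)$, and let $W_r=\pi_{p^r}(Z_r)$, a closed subset of $\cA_g$. A full level-$p^{r+1}$ structure restricts to one of level $p^r$, so $W_{r+1}\subset W_r$. Hence there are $r_0\geq2$ and $W$ with $W_r=W$ for all $r\geq r_0$.

Suppose $W$ has an irreducible component $X$ of positive dimension, and take $r\geq r_0$ with $p^r>m_X$. Some irreducible component $Y$ of $Z_r$ maps onto $X$. As $\pi_{p^r}$ is finite, $Y$ is a component of $\pi_{p^r}^{-1}X$, so it is of general type by Theorem~\ref{Th:eventual}. But the $K$-points are dense in $Y$, which in particular is defined over $K$. This contradicts Conjecture~\ref{Conj:Lang}.

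Thus $W$ is finite, and so is $\cA_g^{[p^{r_0}]}(K)$. Since this moduli scheme is fine, only finitely many principally polarized $A/K$ of dimension $g$ admit a full level-$p^{r_0}$ structure, up to $K$-isomorphism.

Each of these has finitely many rational torsion points, by the {\sc Mordell--Weil} theorem. A full level-$p^r$ structure supplies $p^{rg}$ such points, so none exists for large $r$.\qed

\subsection{Proof of Theorem~\ref{Th:variants}}

For (1), discard the terms $m_r<3$ and write $m_r$ for $p^r$ above. For (2), use the moduli scheme over $K$ of pairs $(A,\ A[p^r]\simeq T/p^rT)$. It is fine for $r\geq2$, and over $\CC$ it is isomorphic to $\cA_g^{[p^r]}$ as a scheme over $\cA_g$. The first three paragraphs of the proof therefore apply to it.\qed

\section{Poincar\'e series}\label{Sec:series}

A $k$-canonical form $s=h\,(dw_1\wedge\dots\wedge dw_n)^k$ on an $n$-dimensional complex manifold defines a measure $|s|^{2/k}$, namely $|h|^{2/k}$ times Lebesgue measure in the coordinates $w$. It does not depend on the coordinates. We begin with two standard consequences of the mean value inequality.

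\begin{lemma}\label{Lem:mean}
Let $U$ be a complex manifold of dimension $n$.
\begin{enumerate}
\item Let $\eta_\nu$ be countably many holomorphic $n$-forms with $\sum_\nu\int_U|\eta_\nu|^2<\infty$. If $B\subset U$ is compact and $\theta$ is a holomorphic $n$-form without zeros near $B$, then $\sum_\nu\sup_B|\eta_\nu/\theta|^2<\infty$. In particular, for $k\geq2$ and uniformly bounded holomorphic functions $f_\nu$, the series $\sum_\nu f_\nu\eta_\nu^k$ converges absolutely and locally uniformly to a holomorphic $k$-canonical form.
\item Let $E\subset U$ be a hypersurface, $k\geq1$, and $s$ a holomorphic $k$-canonical form on $U\smallsetminus E$ with $\int|s|^{2/k}<\infty$. Then $s$ is meromorphic on $U$, with poles of order at most $k-1$ along $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The mean value inequality gives $\sup_B|\eta_\nu/\theta|^2\leq C\int_U|\eta_\nu|^2$, with $C$ independent of $\nu$.

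(2) Holomorphic functions extend across analytic sets of codimension two, so we may assume that $U$ is the polydisc of radius $2$ and $E=\{w_1=0\}$. Let $h$ be the coefficient of $s$, and let $w\notin E$ lie in the unit polydisc. Apply the mean value inequality to the plurisubharmonic function $|h|^{2/k}$ on the polydisc with center $w$ and radii $(|w_1|,1,\dots,1)$:
\[
|w_1|^2\,|h(w)|^{2/k}\ \leq\ C\int_{\{w'\in U\,:\ 0<|w_1'|<2|w_1|\}}|s|^{2/k}.
\]
The right side tends to $0$ with $w_1$. So $w_1^kh$ extends holomorphically and vanishes on $E$.
\end{proof}

The existence theorem we need is the following special case of {\sc H\"ormander}'s $L^2$ estimate, in the form given by {\sc Demailly}.

\begin{theorem}[{\cite[Th\'eor\`eme 5.1]{Dem}}]\label{Th:dbar}
Let $M$ be a complete K\"ahler manifold of dimension $n$, and $v$ a smooth $\dbar$-closed $(n,1)$-form with compact support. Let $\varphi\colon M\to[-\infty,\infty)$ be strictly plurisubharmonic, and smooth near the support of $v$. Then $v=\dbar u$ for some $(n,0)$-form $u$ with $\int_M|u|^2e^{-\varphi}<\infty$.
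\end{theorem}

Now let $X$, $M$ and $G$ be as in Theorem~\ref{Th:covering}. Choose affine coordinates $z_1,\dots,z_N$ on $\CC^N$ so that the origin is a point $x$ of $M$, and $z_1,\dots,z_n$ are local coordinates on $M$ at $x$.

\begin{lemma}\label{Lem:eta}
There is a holomorphic $n$-form $\eta$ on $M$ with $\eta(x)\neq0$ and $\int_M|\eta|^2<\infty$.
\end{lemma}

\begin{proof}
A closed embedding in affine space gives $X$ a complete K\"ahler metric, and its pullback to the covering $M$ is complete. Let $\chi$ be a smooth function on $M$ with compact support, equal to $1$ near $x$. Put
\[
\alpha=\chi\,dz_1\wedge\dots\wedge dz_n,\qquad \varphi=|z|^2+n\log|z|^2.
\]
Since $\dbar\alpha$ vanishes near $x$, Theorem~\ref{Th:dbar} gives $u$ with $\dbar u=\dbar\alpha$ and $\int_M|u|^2e^{-\varphi}<\infty$. Near $x$ the form $u$ is holomorphic and $e^{-\varphi}$ is not integrable, so $u(x)=0$. As $M$ is bounded, $\varphi$ is bounded above, so $\int_M|u|^2<\infty$. Take $\eta=\alpha-u$.
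\end{proof}

The measure $\sum_{\gamma\in G}|\gamma^*\eta|^2$ is $G$-invariant. It is therefore the pullback of a measure $\mu$ on $X$, and
\begin{equation}\label{Eq:mass}
\int_X\mu=\int_M|\eta|^2<\infty.
\end{equation}
A polynomial $f\in\CC[z_1,\dots,z_N]$ is bounded on $M$. By Lemma~\ref{Lem:mean}(1), for $k\geq2$ the \emph{Poincar\'e series}
\[
P_k(f)=\sum_{\gamma\in G}(f\circ\gamma)\,(\gamma^*\eta)^k
\]
converges. Its sum is $G$-invariant, and we also regard it as a holomorphic $k$-canonical form on $X$. Since $2/k\leq1$, we have
\begin{equation}\label{Eq:bound}
|P_k(f)|^{2/k}\ \leq\ \big(\sup\nolimits_M|f|\big)^{2/k}\,\mu.
\end{equation}

\begin{proposition}\label{Prop:independent}
There are $k\geq2$ and polynomials $f_0,\dots,f_n$ such that $P_k(f_0)$ does not vanish at $x$, and the ratios $P_k(f_j)/P_k(f_0)$, $1\leq j\leq n$, are local coordinates at $x$.
\end{proposition}

\begin{proof}
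Let $B\subset M$ be a compact neighborhood of $x$ on which $\eta$ has no zero. Put $h_\gamma=\gamma^*\eta/\eta$ and $c_\gamma=\sup_B|h_\gamma|$. By Lemma~\ref{Lem:mean}(1) we have $\sum c_\gamma^2<\infty$, so the set $F=\{\gamma\neq1: c_\gamma>1/2\}$ is finite. As $G$ acts freely, there is a polynomial $f_0$ with $f_0(x)=1$ that vanishes to order at least two at $\gamma x$ for each $\gamma\in F$. Let $f_j=z_jf_0$ for $1\leq j\leq n$. On $B$ we have, for $0\leq j\leq n$,
\[
\frac{P_k(f_j)}{\eta^k}\ =\ f_j\ +\ \sum_{\gamma\in F}(f_j\circ\gamma)\,h_\gamma^k\ +\sum_{\gamma\notin F\cup\{1\}}(f_j\circ\gamma)\,h_\gamma^k.
\]
The first sum vanishes to order at least two at $x$. The second is bounded on $B$ by $2^{2-k}\sup_M|f_j|\sum c_\gamma^2$. By {\sc Cauchy}'s estimates, the value and first derivatives of $P_k(f_j)/\eta^k$ at $x$ tend to those of $f_j$ as $k\to\infty$. Since $f_0(x)=1$ and the ratios $f_j/f_0=z_j$ are local coordinates at $x$, any large $k$ will do.
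\end{proof}

\section{Monodromy and eventual hyperbolicity}

Keep the notation of \S\ref{Sec:series}, and fix $k$ as in Proposition~\ref{Prop:independent}. Choose a smooth projective compactification $\oX$ of $X$ whose boundary $D$ is a normal crossings divisor. Cover $\oX$ by finitely many coordinate polydiscs $V$, in each of which $D$ has an equation $t_1\cdots t_a=0$, with $a\geq 0$ depending on $V$. After a choice of base points, the covering $M\to X$ defines monodromy homomorphisms
\[
\rho_V\colon\ \ZZ^a=\pi_1(V\smallsetminus D)\longrightarrow G.
\]
For $b\in\ZZ_{\geq0}^a$ write $|b|=b_1+\dots+b_a$, and define the finite set
\[
\Sigma\ =\ \Big(\bigcup_V\big\{\rho_V(b)\ :\ b\in\ZZ^a_{\geq0},\ |b|<k\big\}\Big)\smallsetminus\{1\}.
\]

Let $H\subset G$ be a normal subgroup of finite index, and put $Y=H\backslash M$. Choose a smooth projective compactification $\oY$, with boundary divisor $E$, such that $Y\to X$ extends to a morphism $\pi\colon\oY\to\oX$.

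\begin{proposition}\label{Prop:extension}
If $H\cap\Sigma=\emptyset$, then $\pi^*P_k(f)$ extends holomorphically to $\oY$ for every polynomial $f$.
\end{proposition}

\begin{proof}
It suffices to extend the form across the smooth points of $E$. Around such a point take a coordinate polydisc $U$, with $E\cap U=\{w_1=0\}$, so small that $\pi(U)$ lies in one of the polydiscs $V$. Put $U^*=U\smallsetminus E$. Since $\pi(U^*)$ does not meet $D$, there is $b\in\ZZ_{\geq0}^a$ with
\begin{equation}\label{Eq:b}
t_i\circ\pi=w_1^{b_i}\cdot(\text{unit on }U),\qquad 1\leq i\leq a.
\end{equation}

\emph{Case 1: $|b|\geq k$.} By \eqref{Eq:mass}, \eqref{Eq:bound} and Lemma~\ref{Lem:mean}(2), the form $P_k(f)$ has poles of order at most $k-1$ along $D$. So on $V$ we can write
\[
P_k(f)=h\,t_1\cdots t_a\,\omega^k,\qquad \omega=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_a}{t_a}\wedge dt_{a+1}\wedge\dots\wedge dt_n,
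\]
with $h$ holomorphic. By \eqref{Eq:b}, the form $\pi^*(dt_i/t_i)-b_i\,dw_1/w_1$ is holomorphic, so $\pi^*\omega$ has at most a simple pole along $E\cap U$. Thus $\pi^*P_k(f)$ has order at least $|b|-k\geq0$ there.

\emph{Case 2: $|b|<k$.} By \eqref{Eq:b}, a loop around $w_1=0$ generating $\pi_1(U^*)$ maps to the class $b\in\pi_1(V\smallsetminus D)$. It is a loop in $Y=H\backslash M$, and $H$ is normal, so $\rho_V(b)\in H$. Since $H\cap\Sigma=\emptyset$, we get $\rho_V(b)=1$. Hence $\pi\colon U^*\to X$ lifts to a holomorphic map $\lambda\colon U^*\to M$, and on $U^*$ we have
\[
\pi^*P_k(f)=\sum_{\gamma\in G}f_\gamma\,\eta_\gamma^k,\qquad\text{where}\quad f_\gamma=f\circ\gamma\circ\lambda,\quad \eta_\gamma=(\gamma\circ\lambda)^*\eta.
\]
The functions $f_\gamma$ are uniformly bounded, and
\[
\sum_{\gamma\in G}\int_{U^*}|\eta_\gamma|^2\ =\ \int_{U^*}\pi^*\mu\ \leq\ [G:H]\int_X\mu\ <\ \infty.
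\]
So every $f_\gamma$ extends holomorphically to $U$, with the same bound, and so does every $\eta_\gamma$, by Lemma~\ref{Lem:mean}(2) for $1$-canonical forms. By Lemma~\ref{Lem:mean}(1), the series converges to a holomorphic form on all of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:covering}]
If $H\cap\Sigma=\emptyset$, the forms $\pi^*P_k(f_0),\dots,\pi^*P_k(f_n)$ are global sections of $kK_{\oY}$, by Proposition~\ref{Prop:extension}. By Proposition~\ref{Prop:independent}, the rational map they define is a local isomorphism at the image of $x$. Hence $\oY$ has {\sc Kodaira} dimension $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:eventual}]
We work over $\CC$, and may assume that $X$ is irreducible of positive dimension. On each copy of $\Gamma(m)\backslash\fH_g$ the map $\pi_m$ is the quotient by a finite group, hence open. So every irreducible component of $\pi_m^{-1}X$ dominates $X$, and we are free to replace $X$ by a dense open subset. By generic smoothness we may then assume that $X$ is smooth and affine, and that its reduced preimage in $\Gamma(3)\backslash\fH_g$ is finite \'etale over it.

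Since $\Gamma(3)$ acts freely, the preimage $\tX$ of $X$ in $\fH_g$ is now a locally closed submanifold and an unramified covering of $X$. Let $M$ be a connected component of $\tX$, let $\Gamma_M\subset\Gamma$ be its stabilizer, and let $G$ be the image of $\Gamma_M$ in $\Aut(M)$. The fibers of $\tX\to X$ are $\Gamma$-orbits, so $\Gamma$ permutes the components of $\tX$ transitively, and $M\to X$ is Galois with group $G$. The {\sc Cayley} transform $\tau\mapsto(\tau-iI_g)(\tau+iI_g)^{-1}$ identifies $\fH_g$ with a bounded domain. Theorem~\ref{Th:covering} therefore applies, and yields a finite set $\Sigma\subset G\smallsetminus\{1\}$.

The kernel of $\Gamma_M\to G$ fixes a point of $\fH_g$, so it is finite. The preimage of $\Sigma$ in $\Gamma_M$ is thus a finite set of integer matrices, none of them the identity. Choose $m_X\geq2$ so that none of them is congruent to the identity modulo any $m>m_X$. For such $m$, the image $H_m$ of $\Gamma_M\cap\Gamma(m)$ in $G$ is a normal subgroup of finite index disjoint from $\Sigma$, so $H_m\backslash M$ is of general type.

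Finally, the reduced preimage $\pi_m^{-1}X$ is a disjoint union of copies of $\Gamma(m)\backslash\tX$, a finite \'etale cover of $X$. As $\Gamma(m)$ is normal in $\Gamma$, each of its components is isomorphic over $X$ to $H_m\backslash M$.
\end{proof}

\begin{remark}
Both mechanisms in Proposition~\ref{Prop:extension} are visible for $g=1$. Let $X$ be the $j$-line with $0$ and $1728$ removed, so that $\oY$ is the modular curve of level $m\geq 3$. At a cusp $|b|=m$, which is eventually at least $k$. Over $j=0$ and $j=1728$ we have $|b|=3$ and $|b|=2$ for every $m$, but there $\rho_V(b)=1$. It is the second case of the proof that allows us to shrink $X$ at will, and so to do without stacks.
\end{remark}

\end{document}
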